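# Admissible estimation at a unit root: nearly critical branching processes with immigration and nearly unstable autoregressions

Claude

*Autonomous unpublished manuscript*

We study estimation of the offspring mean of a branching process with immigration when this mean is close to one and only the generation sizes are observed. For every offspring law with positive finite variance, the limit experiment is that of a square-root diffusion. The Gaussian autoregression with a root near unity leads to a member of the same family. We develop the estimation theory of this family. Unbiased estimators exist, but none has minimal variance. On the stationary side of the unit root, an integral test identifies all estimators that are admissible for squared error and have risk of the usual order. A second integral test decides for which loss functions maximum likelihood is admissible: it is admissible for every bounded loss and for no power loss. An explicit correction of least squares more than halves the asymptotic mean squared error at an autoregressive unit root, at no asymptotic cost anywhere else.

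## 1. Introduction

Branching processes with immigration are the basic autoregressive models for counts, and they include the INAR(1) and INARCH(1) processes. Wei and Winnicki (1990) proposed a weighted least squares estimator of the offspring mean that can be used on both sides of the critical value one, and they found its limit law at that value. Later work on critical and nearly critical processes includes Sriram (1994), Barreto-Souza and Chan (2024), Anne, Lu, Yu and Zhou (2026) and Lu (2026). These papers describe particular estimators. Drost, van den Akker and Werker (2009) asked how well any estimator can do. For Bernoulli offspring they found a Poisson limit experiment and an estimator with minimal variance among the asymptotically unbiased ones. They presented this as a partial answer to the question, which they trace to Wei and Winnicki, of how to estimate the offspring mean efficiently.

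Bernoulli offspring is exceptional, because its variance vanishes at criticality. We take up the question for all offspring laws with positive finite variance. Finding the limit experiment is the smaller part of the task. That experiment is locally asymptotically quadratic, and it includes as a special case the unit root experiment of Chan and Wei (1987), Phillips (1987) and Jeganathan (1995). The convolution theorem does not apply to it, so it remains to find out which estimators are efficient.

The known optimality results for such experiments change the problem. Greenwood and Wefelmeyer (1993), Gushchin (1995) and Ploberger and Phillips (2012) scale the estimation error by a random factor, and Crump (2008) restricts attention to conditional procedures. For ordinary squared error, the closest work is Hansen (2014), who found numerically that a shrinkage estimator improves on least squares near a unit root. Müller and Wang (2019) compute nearly unbiased estimators, and Ploberger (2008) studies admissibility of tests. To our knowledge, the admissible estimators have not been characterized.

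The process is defined by $X_0=0$ and
$$
X_t=\sum_{j=1}^{X_{t-1}}\xi_j^{(t)}+\varepsilon_t,\qquad t\in\mathbb N. \tag{1}
$$
The variables on the right are independent and take values in $\mathbb Z_+$. The $\xi_j^{(t)}$ have law $F$, with mean $\theta$ and variance $\sigma^2$. The $\varepsilon_t$ have law $G$, with mean $\mu$. We observe $X_0,\dots,X_n$ and write $\theta=1+h/n$ and $\tau=2\mu/\sigma^2$. The limit experiment $\mathcal E(\tau)=(\mathbb Q_h\mid h\in\mathbb R)$ consists of observing
$$
dY_t=(\tau+hY_t)\,dt+\sqrt{2Y_t}\,dB_t,\qquad Y_0=0,\quad 0\le t\le1, \tag{2}
$$
where $B$ is a Brownian motion. The Gaussian autoregression corresponds to $\tau=1/2$. Put
$$
A=\int_0^1Y_t\,dt,\qquad H=\frac{Y_1-\tau}{A},\qquad V=\frac2A .
$$
Then $H$ is the maximum likelihood estimator and $1/V$ is the observed information. Our results hold for every $\tau>0$.

1. Exactly unbiased estimators of $h$ exist, but none has uniformly minimal variance (Theorem 3.2). The efficiency criterion of Drost, van den Akker and Werker therefore cannot be met when $\sigma^2>0$.
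2. For $h\le0$ and squared error, an estimator with risk $O(1+|h|)$ is admissible if and only if it is a posterior mean whose prior passes an integral test (Theorem 3.3). This is the unit root counterpart of the theorem of Brown (1971) for a normal mean. The prior $(1+|h|)^{-\beta}dh$ passes the test exactly when $\beta\ge1$.
3. For $h\in\mathbb R$ and a general loss $w$, a second integral test decides whether $H$ is admissible (Theorem 3.4). It is admissible for every bounded loss, and inadmissible for $|x|^p$ for every $p>0$.
4. A closed-form estimator has smaller mean squared error than $H$ at every $h\in\mathbb R$ (Theorem 3.5). For the autoregression, the reduction at the unit root exceeds 55 percent, and there is no asymptotic loss at any other parameter value (Theorem 4.1).

In a regular one-parameter model, maximum likelihood cannot be improved in this way (Hájek (1972)). The heuristic reason for the difference is that, as $h\to-\infty$, the experiment $\mathcal E(\tau)$ resembles a long stationary sample. The second-order inadmissibility of stationary models (compare Ghosh and Sinha (1981)) thus becomes a first-order effect. We do not treat infinite offspring variance, and the classification in Theorem 3.3 concerns the one-sided parameter set only.

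Section 2 collects properties of the process and of the diffusion. Section 3 derives the limit experiment and proves the main theorems. Section 4 applies them to branching processes, with known and with unknown laws, and to autoregressions. Appendix A states the results we quote, and Appendix B contains the remaining proofs.

## 2. Preliminaries

The propositions of this section are proved in Appendix B. The letters $C$ and $c$ denote positive constants that may change from line to line, and $\varphi_v$ is the $N(0,v)$ density.

**Proposition 2.1.** *Let $F$ have mean one and variance $\sigma^2\in(0,\infty)$, and let $G$ have mean $\mu$ and positive finite variance. Let $F_n\to F$ and $G_n\to G$ weakly and with convergent second moments. Denote their means by $\theta_n$ and $\mu_n$, suppose that $n(\theta_n-1)\to h$, and put $u_t=X_t-\theta_nX_{t-1}-\mu_n$. Under $(F_n,G_n)$, the process $(X_{\lfloor nt\rfloor}/n)_{0\le t\le1}$ converges in law to $\sigma^2Y/2$, where $Y$ has law $\mathbb Q_h$, and*
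$$
\frac1n\max_{t\le n}|u_t|\xrightarrow{p}0,\qquad \frac1{n^2}\sum_{t=1}^n(u_t^2-\sigma^2X_{t-1})\xrightarrow{p}0. \tag{3}
$$

We turn to the diffusion. By Proposition A.1, the $\mathbb Q_h$ are mutually equivalent and
$$
\frac{d\mathbb Q_h}{d\mathbb Q_0}=\exp\Big(\frac h2(Y_1-\tau)-\frac{h^2}4A\Big). \tag{4}
$$
Equivalently,
$$
d\mathbb Q_h=\varphi_V(H-h)\,d\mathbb M,\qquad\text{where } d\mathbb M=d\mathbb Q_0/\varphi_V(H). \tag{5}
$$
It is convenient to write the sufficient statistic as $S=Y_1/A$ and $K=\tau/A$. With $\alpha=2/\tau$ we have
$$
H=S-K,\qquad V=\alpha K .
$$

**Proposition 2.2.** *Under $\mathbb M$, the pair $(S,K)$ has a continuous and strictly positive density $q$ on $(0,\infty)^2$. As $k\to\infty$, $q(s,k)\to\tau^\tau s^{\tau-1}e^{-\tau s}/\Gamma(\tau)$, locally uniformly in $s$. In particular, $q$ is bounded away from zero on $[1/2,3]\times[1,\infty)$.*

For $h\in\mathbb R$ and $u>0$, let $a,b>0$ solve $ab=u$ and $a-b=h$, and put $z=a+b$. Define $\ell=\ell(h,u)$ by
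$$
e^{\ell}=\frac{be^{a}+ae^{-b}}{z}.
$$
Subscripts on $\ell$ denote partial derivatives. We also write $r(y)=\max(-y,0)^{1/2}$ and $D=|r(H)-r(h)|$.

**Proposition 2.3.** *We have $\Lambda(h,u):=\mathbb E_he^{-uA}=e^{-\tau\ell}$. Moreover:*

*(i) $\ell_h>0$ and $\ell_u>0$. For $h\le0$,*
$$
a(1-1/b)\le\ell\le a,\qquad \ell_h\ge a(1-2/z)\,\ell_u,\qquad \Lambda(h,u)\le\exp\Big(\tau-\frac{\tau u}{2(|h|+\sqrt u)}\Big). \tag{6}
$$

*(ii) $\mathbb E_hV^p\le C_p(1+|h|)^p$ for all $h\in\mathbb R$ and $p>0$.*

*(iii) $\sup_{h\le0}\mathbb E_he^{cD}<\infty$ for every $c>0$.*

Estimators may be randomized. The risk of $T$ for the loss $w$ is $R(h,T)=\mathbb E_hw(T-h)$. We call $T$ *admissible on* $\Theta$ if no estimator has risk at most $R(h,T)$ for all $h\in\Theta$ and smaller risk for some $h\in\Theta$.

## 3. The limit experiment and its admissible estimators

### 3.1. Convergence of experiments

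**Assumption 3.1.** *$F$ and $G$ are as in Proposition 2.1. For $\theta$ near one, $F_\theta\ll F$ is a law on $\mathbb Z_+$ with mean $\theta$, and $F_1=F$. As $\theta\to1$, the functions $a_\theta=(dF_\theta/dF-1)/(\theta-1)$ converge in $L^2(F)$ to a function $a_1$.*

The Poisson and geometric families are examples. Every $F$ lies on such a family, since we can take $a_\theta$ bounded and independent of $\theta$. Let $\mathbb P_\theta^{(n)}$ be the law of $(X_0,\dots,X_n)$ under $(F_\theta,G)$.

**Theorem 3.1.** *Under Assumption 3.1, the experiments $(\mathbb P^{(n)}_{1+h/n}\mid h\in\mathbb R)$ converge to $\mathcal E(\tau)$. More precisely, they are contiguous, and under $\mathbb P_1^{(n)}$,*
$$
\log\frac{d\mathbb P^{(n)}_{1+h/n}}{d\mathbb P_1^{(n)}}=\frac h{\sigma^2}\Big(\frac{X_n}n-\mu\Big)-\frac{h^2}{2\sigma^2n^2}\sum_{t=1}^nX_{t-1}+o_P(1).
$$

We write the observed likelihood ratio as a conditional expectation of the complete one, as in Le Cam and Yang (1988). The following lemma shows that only the linear part of the score survives the conditioning.

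**Lemma 3.1.** *Let $\xi_1,\xi_2,\dots$ be i.i.d. with law $F$, and let $b\in L^2(F)$ satisfy $\mathbb Eb(\xi_1)=\mathbb E\xi_1b(\xi_1)=0$. Then $\mathbb E\big(\mathbb E[\sum_{j\le x}b(\xi_j)\mid\sum_{j\le x}\xi_j]\big)^2=o(x)$ as $x\to\infty$.*

**Proof of Theorem 3.1.** Put $\delta=h/n$ and $\theta=1+\delta$. Given $X_{t-1}=x$, the ratio of the transition probabilities is
$$
1+U_t=\mathbb E_1\Big[\prod_{j\le x}\big(1+\delta a_\theta(\xi_j^{(t)})\big)\,\Big|\,X_t\Big].
$$
The terms of degree at least two in the product have squared norm $(1+\delta^2\|a_\theta\|^2)^x-1-x\delta^2\|a_\theta\|^2$. For $x\le n^2$ this is $O(x^2n^{-4})$.

Since $F_\theta$ has mass one and mean $\theta$, we have $a_1(k)=(k-1)/\sigma^2+b(k)$, with $b$ as in Lemma 3.1. Also,
$$
\mathbb E_1\Big[\sum_{j\le x}(\xi_j^{(t)}-1)\,\Big|\,X_t\Big]=u_t-\mathbb E_1[\varepsilon_t-\mu\mid X_t],\qquad u_t=X_t-x-\mu .
$$
Adding the independent variable $\varepsilon_t$ to the conditioning sum can only reduce the norm in Lemma 3.1. Hence $U_t=\delta u_t/\sigma^2+\rho_t$, where the $\rho_t$ are martingale differences and, for $x\le n^2$,
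$$
\mathbb E_1[\rho_t^2\mid X_{t-1}=x]\le C\big\{x^2n^{-4}+n^{-2}\big(x\|a_\theta-a_1\|^2+o(x)+1\big)\big\}.
$$
Because $\max_{t\le n}X_t=O_P(n)$, the sum of these conditional variances tends to zero in probability. By Lenglart's inequality, so do $\sum\rho_t$ and $\sum\rho_t^2$. The expansion now follows from (3) and a Taylor expansion of $\log(1+U_t)$.

By Proposition 2.1, the likelihood ratios converge jointly to (4). The limits are positive and have mean one, which gives contiguity and the convergence of experiments. □

For the local asymptotic theory of the diffusion itself, see Overbeck (1998).

### 3.2. Unbiased estimators

**Theorem 3.2.** *(i) Put $k_t=(1-t)^{-3}$. The estimator*
$$
\int_0^1k_t\exp\Big(-\int_0^tk_uY_u\,du\Big)(dY_t-\tau\,dt)
$$
*has mean $h$ and finite variance for every $h\in\mathbb R$.*

*(ii) Let $\Theta$ be an interval. Among the estimators that are unbiased on $\Theta$, none has minimal variance at two different points of $\Theta$.*

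The proof is in Appendix B. In view of (ii), we judge estimators by admissibility from here on.

### 3.3. The admissible estimators for squared error

In this subsection $\Theta=(-\infty,0]$ and $w(x)=x^2$. For a nonzero measure $\Pi$ on $\Theta$, put
$$
m(s,k)=\int\varphi_{\alpha k}(s-k-h)\,\Pi(dh),\qquad \Pi^*(k)=m(1,k).
$$
We call $\Pi$ a *prior* if $m$ is finite on $(0,\infty)^2$. We then write $T_\Pi=T_\Pi(S,K)$ for the posterior mean of $h$. The number $\Pi^*(k)$ is the density of $\Pi$ near $-k$, smoothed on the scale $\sqrt k$ of the estimation error there.

**Theorem 3.3.** *Let $T$ be an estimator with $R(h,T)\le C(1+|h|)$ for all $h\le0$. Then $T$ is admissible on $(-\infty,0]$ if and only if $T=T_\Pi$ almost surely for a prior $\Pi$ with*
$$
\int_1^\infty\frac{dk}{k^2\,\Pi^*(k)}=\infty . \tag{7}
$$

The risk condition is the analogue of Brown's condition of bounded risk. By Proposition 2.3(iii), it holds for $H_0=\min(H,0)$.

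Brown's proof uses integration by parts in a Gaussian variable that ranges over the whole line. That is not available here. For negative $h$ the law of $(S,K)$ concentrates on a long strip of bounded width, and Gaussian integration by parts acts only across the strip. We use the heat equation to convert derivatives across the strip into derivatives along it. The first lemma adapts an argument of Sacks (1963) and is proved in Appendix B.

**Lemma 3.2.** *Every admissible estimator with finite risk equals $T_\Pi$ almost surely for some prior $\Pi$.*

**Proof of Theorem 3.3.** By Lemma 3.2 we may assume that $T=T_\Pi$. We must show that $T$ is admissible exactly when (7) holds.

*Step 1: regularity of $m$.* As a function of $h$, the likelihood is proportional to $\exp\{-(s-h)^2/(2\alpha k)+(s-h)/\alpha\}$. Since $h\le0<s$, monotone likelihood ratio shows that $T(s,k)$ is nondecreasing in $s$ and nonincreasing in $k$.

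Let $s\in[1,2]$ and $k\ge4$. By Proposition 2.2, each of the rectangles
$$
[2,3]\times[k-\sqrt k,k],\qquad [1/2,1]\times[k,k+\sqrt k]
$$
has $\mathbb Q_{-k}$-probability at least $c$. On the first we have $T\ge T(s,k)$, and on the second $T\le T(s,k)$. The risk bound at $h=-k$ therefore gives $|T(s,k)+k|\le C\sqrt k$. It follows that
$$
\lambda:=\frac{m_s}m=\frac{T-(s-k)}{\alpha k}=O(k^{-1/2})\qquad\text{on }[1,2]\times[1,\infty). \tag{8}
$$

The kernel $\varphi_{\alpha k}(s-k-h)$ solves
$$
m_k=-m_s+\tfrac\alpha2m_{ss}, \tag{9}
$$
and hence so does $m$. Thus $(\log m)_k=-\lambda+\frac\alpha2(\lambda_s+\lambda^2)$. Integrating over $s\in[1,2]$ and using (8), we get $\frac d{dk}\int_1^2\log m\,ds=O(k^{-1/2})$. So there is a constant $c_1$ such that
$$
m(s',k')\le C\,m(s,k)\,e^{c_1|\sqrt{k'}-\sqrt k|},\qquad s,s'\in[1,2],\quad k,k'\ge1. \tag{10}
$$

*Step 2: if (7) fails, then $T$ is inadmissible.* Fix $h$ and put $\Phi(s,k)=\varphi_{\alpha k}(s-k-h)/m(s,k)$. Direct differentiation and (9) give
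$$
\Phi_s=\frac{h-T}{\alpha k}\,\Phi,\qquad \Phi_k=-\Phi_s+\tfrac\alpha2\Phi_{ss}+\alpha\lambda\Phi_s .
$$
Let $\chi(s)=(s-1)^2(2-s)^2$ on $[1,2]$, with $\chi=0$ elsewhere, and put $\bar\Phi(k)=\int\chi\Phi\,ds$. Integration by parts in $s$ yields
$$
\bar\Phi'(k)=\int\zeta\,\Phi_s\,ds,\qquad \zeta=-\chi-\tfrac\alpha2\chi'+\alpha\lambda\chi .
$$
The function $\zeta$ does not depend on $h$, and $\zeta^2\le C\chi$ for $k\ge1$.

For a function $\omega(k)>0$ to be chosen, define
$$
g(s,k)=-\frac{\omega(k)\,\zeta(s,k)}{\alpha k\,q(s,k)\,m(s,k)}\,1\{k\ge1\}.
$$
By Proposition 2.2 and (10), there is a constant $C_0$, not depending on $h$ or $\omega$, such that
$$
\begin{aligned}
R(h,T+g)-R(h,T)&=\iint qm\,\big(g^2\Phi-2\alpha k\,g\,\Phi_s\big)\,ds\,dk\\
&\le\int_1^\infty\Big(\frac{C_0\,\omega^2}{k^2\Pi^*}\,\bar\Phi+2\omega\bar\Phi'\Big)dk .
\end{aligned}
$$
Now choose $1/\omega(k)=C_0\int_k^\infty du/(u^2\Pi^*(u))$, so that $\omega'=C_0\omega^2/(k^2\Pi^*)$. By (10), both $\omega$ and $1/m$ are $O(e^{C\sqrt k})$, while the Gaussian kernel decays exponentially in $k$. So all the integrals converge, and $\omega\bar\Phi\to0$ as $k\to\infty$. A further integration by parts gives, for every $h$,
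$$
R(h,T+g)-R(h,T)\le-2\omega(1)\bar\Phi(1)-\int_1^\infty\omega'\bar\Phi\,dk<0 .
$$

*Step 3: if (7) holds, then $T$ is admissible.* We use the method of Blyth (1951), with a covariance bound of the kind introduced by Eaton (1992). For $N\ge1$, condition (7) lets us choose $N'>N$ such that
$$
\frac1{c_N}:=\int_N^{N'}\frac{du}{u^3\Pi^*(u^2)}\ge N .
$$
Let $\psi=1$ on $[0,N]$ and $\psi=0$ on $[N',\infty)$, with $\psi'(u)=-c_N/(u^3\Pi^*(u^2))$ in between. Put $f=\psi\circ r$. Write $\bar{\mathbb E}$ for posterior expectation under $\Pi$, and $\bar f=\bar{\mathbb E}f(h)$. For every estimator $T'$,
$$
\begin{aligned}
\int f^2\{R(h,T)-R(h,T')\}\,d\Pi&\le\int\frac{(\bar{\mathbb E}[f^2(h-T)])^2}{\bar{\mathbb E}f^2}\,m\,d\mathbb M\\
&\le4\int\bar{\mathbb E}[(f-\bar f)^2(h-T)^2]\,m\,d\mathbb M .
\end{aligned} \tag{11}
$$
The first inequality compares $T$ with the Bayes rule for $f^2\Pi$. The second follows from $\bar{\mathbb E}[f^2(h-T)]=\bar{\mathbb E}[(f+\bar f)(f-\bar f)(h-T)]$ and Cauchy–Schwarz.

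Put $c_2=c_1+1$ and $J(r)=\int\psi'(u)^2e^{-c_2|u-r|}\,du$. Then
$$
(f(h)-f(H))^2\le De^{c_2D}J(r(H)),\qquad |h-H_0|\le D(2r(H)+D),\qquad J(r(H))\le e^{c_2D}J(r(h)).
$$
Consequently,
$$
\begin{aligned}
\bar{\mathbb E}[(f-\bar f)^2(h-T)^2]&\le16\big\{\bar{\mathbb E}(f(h)-f(H))^4\;\bar{\mathbb E}(h-H_0)^4\big\}^{1/2}\\
&\le C\,\bar{\mathbb E}\big[(1+r(h))^2J(r(h))\,e^{CD}\big].
\end{aligned}
$$
By Fubini's theorem and Proposition 2.3(iii), the right side of (11) is at most
$$
C\int\psi'(u)^2\int(1+r(h))^2e^{-c_2|u-r(h)|}\,\Pi(dh)\,du .
$$
For integers $i\ge1$, the definition of $\Pi^*$ gives $\Pi\{i-1\le r\le i\}\le Ci\,\Pi^*(i^2)$. By (10), the inner integral is therefore at most $Cu^3\Pi^*(u^2)$ for $u\ge1$. So (11) is at most $Cc_N\le C/N$.

Suppose that $R(h,T'')\le R(h,T)$ on $\Theta$, and apply this bound to $T'=(T+T'')/2$. We get
$$
\int_{r(h)\le N}\mathbb E_h(T-T'')^2\,\Pi(dh)\le C/N .
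$$
Let $N\to\infty$. Since the $\mathbb Q_h$ are equivalent, $T''=T$ almost surely. □

**Corollary 3.1.** *Let $\beta\ge0$. The posterior mean for the prior $(1+|h|)^{-\beta}dh$ on $(-\infty,0]$ is admissible if and only if $\beta\ge1$.*

Here $\Pi^*(k)$ is of order $k^{-\beta}$, and the risk condition is checked in Appendix B. The flat prior thus gives an inadmissible estimator, in contrast to the case of a normal mean.

### 3.4. Maximum likelihood

Now let $\Theta=\mathbb R$. We consider finite losses $w(x)=\nu((0,|x|))$, where $\nu$ is a nonzero measure on $(0,\infty)$. Define
$$
\kappa(v)=\int r\,\varphi_v(r)\,\nu(dr)=v\,\frac d{dv}\int w\,\varphi_v\,dx .
$$

**Assumption 3.2.** *Either $w$ is bounded, or $\kappa$ is finite and $\kappa(2v)\le C\kappa(v)$ for $v\ge1$.*

**Theorem 3.4.** *Under Assumption 3.2, $H$ is admissible on $\mathbb R$ if and only if*
$$
\int_1^\infty\frac{dv}{v\,\kappa(v)}=\infty . \tag{12}
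$$
*If (12) holds, every estimator with $R(h,T)\le R(h,H)$ for all $h$ equals $H$ almost surely.*

*Remark 1.* If $w$ is bounded, then so is $\kappa$, and $H$ is admissible. For $w(x)=|x|^p$ we have $\kappa(v)=cv^{p/2}$, so $H$ is inadmissible for every $p>0$. For $w(x)=\log^p(1+|x|)$, $\kappa(v)$ is of order $(\log v)^{p-1}$, so $H$ is admissible exactly when $p\le2$.

Since $\nu([r,2r))\le C\kappa(r^2)$, Assumption 3.2 implies that $w$ grows at most polynomially. Hence $R(h,H)$ is locally bounded in $h$. For a bounded function $f$, put
$$
\Gamma_f(y,v,t)=\int f(y+x)^2\,\varphi_v(x)\,\{w(x)-w(x-t)\}\,dx .
$$
The proof rests on two lemmas, which are proved in Appendix B.

**Lemma 3.3.** *We have $\Gamma_1(y,v,t)<0$ for $t\ne0$. If (12) holds, there are compactly supported $f_i$ with $0\le f_i\le1$ and $f_i\to1$ pointwise, and functions $B_i\ge0$ with $\int B_i(H,V)\,d\mathbb M\to0$, such that $\Gamma_{f_i}(y,v,t)\le B_i(y,v)$ for all $y,v,t$.*

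**Lemma 3.4.** *If (12) fails, there are a number $h_0$ and an estimator $T\ge H$ such that $R(h,T)<R(h,H)$ for all $h\le h_0$.*

**Proof of Theorem 3.4.** Suppose that (12) holds and that $R(h,T)\le R(h,H)$ for all $h$. If $T$ is randomized, include the randomization in $\mathbb M$. By (5),
$$
\int\Gamma_{f_i}(H,V,T-H)\,d\mathbb M=\int f_i^2\{R(h,H)-R(h,T)\}\,dh\ge0 .
$$
So the integral of the nonnegative function $B_i-\Gamma_{f_i}$ tends to zero. Fatou's lemma gives $\int-\Gamma_1(H,V,T-H)\,d\mathbb M\le0$, and therefore $T=H$ almost surely.

Suppose that (12) fails. With $T$ and $h_0$ from Lemma 3.4, put $T^*=\min\{T,\max(H,h_0)\}$. If $T^*\ne T$, then $h_0\le T^*<T$. If $T^*\ne H$, then $H<T^*\le h_0$. Hence
$$
|T^*-h|\le|T-h|\ \text{ for }h\le h_0,\qquad |T^*-h|\le|H-h|\ \text{ for }h\ge h_0, \tag{13}
$$
and $T^*$ dominates $H$. □

For squared error the improvement can be made explicit and large.

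**Theorem 3.5.** *Let $w(x)=x^2$ and*
$$
H^*=\min\Big\{H+\frac4\tau\,e^{-(2+2/\tau)A},\ \max(H,0)\Big\}.
$$
*Then $R(h,H^*)<R(h,H)$ for every $h\in\mathbb R$. If $\tau=1/2$, then $R(0,H^*)<0.45\,R(0,H)$.*

**Proof.** For $h>0$ the claim follows from (13), with strict inequality on the event $\{H<0\}$. For $h\le0$ it suffices, again by (13), to treat $T=H+(4/\tau)e^{-u_0A}$, where $u_0=2+2/\tau$.

Differentiating (4) in $h$ gives $\mathbb E_h[Ae^{-uA}(H-h)]=2\Lambda_h=-2\tau\ell_h\Lambda$. Integrating over $u>u_0$, we obtain
$$
R(h,T)-R(h,H)=\frac{16}{\tau^2}\Big\{\Lambda(h,2u_0)-\tau^2\int_{u_0}^\infty\ell_h\Lambda\,du\Big\}. \tag{14}
$$
Let $a_*,b_*,z_*,\ell_*$ be the values of $a,b,z,\ell$ at $u=2u_0$. Since $z=(h^2+4u)^{1/2}$ increases with $u$, (6) gives $\ell_h\ge(1-2/z_*)\,\ell\,\ell_u$ for $u\ge2u_0$. Hence
$$
\tau^2\int_{u_0}^\infty\ell_h\Lambda\,du>\Big(1-\frac2{z_*}\Big)\tau^2\int_{\ell_*}^\infty\ell e^{-\tau\ell}\,d\ell=\Big(1-\frac2{z_*}\Big)(1+\tau\ell_*)\,\Lambda(h,2u_0).
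$$
So (14) is negative provided that $(z_*-2)\ell_*\ge2/\tau$. We have $b_*\ge\sqrt{2u_0}\ge2$, and (6) gives
$$
(z_*-2)\ell_*\ge\tfrac12(z_*-2)a_*=\tfrac12(2u_0+a_*^2-2a_*)\ge u_0-\tfrac12>\frac2\tau .
$$

For $\tau=1/2$ and $h=0$, put $u=\gamma^2$. Then $\Lambda=(\cosh\gamma)^{-1/2}$ and $\ell_h=(1-\gamma^{-1}\tanh\gamma)/2$, so (14) equals
$$
\frac{64}{(\cosh\sqrt{12})^{1/2}}-16\int_{\sqrt6}^\infty\frac{\gamma-\tanh\gamma}{(\cosh\gamma)^{1/2}}\,d\gamma .
$$
The first term is less than $16.01$. Using $\tanh\gamma<1$ and $\cosh\gamma\le\frac12(1+e^{-2\sqrt6})e^\gamma$, we find that the integral exceeds $2.85$. So the risk falls by more than $29.5$. Finally, $H/2$ has the Dickey–Fuller distribution, whose second moment is $13.286$ to three decimals (Evans and Savin (1981), Hansen (2014)). Thus $R(0,H)<53.2$, and the ratio is below $0.45$. □

*Remark 2.* The set of estimators whose risk is at most that of $H^*$ on $(-\infty,0]$ is convex and closed in $L^2(\mathbb Q_0)$. Its element of least norm is admissible on $(-\infty,0]$, so by Theorem 3.3 it is a posterior mean satisfying (7). We have no closed form for it.

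## 4. Applications

We first transfer the results to a parametric branching model, then show that $F$ and $G$ need not be known, and finally treat the Gaussian autoregression. As in Drost, van den Akker and Werker (2009), the *asymptotic risk* of a sequence of estimators is the risk computed from its limit laws.

### 4.1. Estimation of $h$ ($F_\theta$ and $G$ known)

**Proposition 4.1.** *Suppose that Assumption 3.1 holds. If a sequence of estimators converges in law under $\mathbb P^{(n)}_{1+h/n}$ for every $h\in\Theta$, then its limit laws are those of an estimator in $\mathcal E(\tau)$. Conversely, every estimator in $\mathcal E(\tau)$ arises in this way.*

**Proof.** The first claim follows from Theorem 3.1 and the asymptotic representation theorem (van der Vaart (1998), Theorem 9.3).

For the converse, we may write $T=t(Y_1,A,U)$ with $U$ an independent uniform variable. Choose continuous functions $t_i$ that converge to $t$ in probability under $\mathbb Q_0$. Evaluate $t_{i(n)}$ at $2X_n/(n\sigma^2)$, $2\sum X_{t-1}/(n^2\sigma^2)$ and $U$. If $i(n)\to\infty$ slowly enough, this statistic converges to $T$ under $\mathbb P_1^{(n)}$, jointly with the likelihood ratios. Le Cam's third lemma gives the limit law for every $h$. □

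Theorems 3.2–3.5 therefore describe the asymptotic risks in the branching model exactly.

### 4.2. Estimation of $h$ ($F$ and $G$ unknown)

The estimator $(\hat\theta_n,\hat\mu_n)$ of Wei and Winnicki minimizes $\sum_{t=1}^n(X_t-\theta X_{t-1}-\mu)^2/(1+X_{t-1})$. Put
$$
\hat\sigma_n^2=\frac{\sum(X_t-X_{t-1})^2}{\sum X_{t-1}},\qquad H_n=n(\hat\theta_n-1),\qquad A_n=\frac{2\sum X_{t-1}}{n^2\hat\sigma_n^2},\qquad\tau_n=\frac{2\hat\mu_n}{\hat\sigma_n^2}.
$$
These quantities may be defined arbitrarily when a denominator vanishes or the minimizer is not unique.

**Proposition 4.2.** *Under the conditions of Proposition 2.1, $(H_n,A_n,\tau_n)$ converges in law to $(H,A,\tau)$ under $\mathbb Q_h$.*

For $F_n=F$ and $G_n=G$, this is essentially contained in Wei and Winnicki (1990). Appendix B gives the proof for sequences. By Le Cam's third lemma, the conclusion also holds along every family in Assumption 3.1. Thus the sufficient statistic of $\mathcal E(\tau)$ can be recovered without knowing $F$ or $G$, and we obtain the following.

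**Corollary 4.1.** *(i) In every model satisfying Assumption 3.1, and for every loss satisfying Assumption 3.2, the Wei–Winnicki estimator is asymptotically admissible on $\mathbb R$ if and only if (12) holds.*

*(ii) Along every sequence in Proposition 2.1, the estimator*
$$
\min\Big\{\hat\theta_n+\frac4{n\tau_n}e^{-(2+2/\tau_n)A_n},\ \max(\hat\theta_n,1)\Big\}
$$
*has strictly smaller asymptotic mean squared error than $\hat\theta_n$.*

*(iii) In every model satisfying Assumption 3.1, the estimator*
$$
\frac{\int_{-\infty}^0h\,(1+|h|)^{-1}e^{-A_n(h-H_n)^2/4}\,dh}{\int_{-\infty}^0(1+|h|)^{-1}e^{-A_n(h-H_n)^2/4}\,dh}
$$
*of $h$ is asymptotically admissible on $(-\infty,0]$ for squared error.*

### 4.3. The Gaussian autoregression

Let $X_0=0$ and $X_t=\theta X_{t-1}+u_t$, with $u_t$ i.i.d. $N(0,\sigma^2)$. If $\theta=1+c/n$, then $X_{\lfloor nt\rfloor}/(\sigma\sqrt n)$ converges to an Ornstein–Uhlenbeck process $O$, and $Y=O^2/2$ solves (2) with $\tau=1/2$ and $h=2c$. The least squares estimator $\hat\theta_n$ satisfies $n(\hat\theta_n-1)\to H/2$ in law (Chan and Wei (1987), Phillips (1987)). For known $\sigma^2$, the likelihood ratios converge to (4). So the results of Section 3 apply to this model.

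Here we can also compare exact mean squared errors, uniformly in $\theta$. Let $\hat\sigma_n^2$ be the residual mean square, and put
$$
\tilde\theta_n=\operatorname{sgn}(\hat\theta_n)\,\min\Big\{|\hat\theta_n|+\frac4n\exp\Big(-\frac{3\sum_{t=1}^nX_{t-1}^2}{n^2\hat\sigma_n^2}\Big),\ \max(|\hat\theta_n|,1)\Big\}.
$$

**Theorem 4.1.** *Let $\varrho_n(\theta)=\mathbb E_\theta(\tilde\theta_n-\theta)^2/\mathbb E_\theta(\hat\theta_n-\theta)^2$. Then*
$$
\limsup_{n\to\infty}\ \sup_{\theta\in\mathbb R}\varrho_n(\theta)\le1 .
$$
*Moreover, $\lim_n\varrho_n(\pm(1+c/n))<1$ for every $c\in\mathbb R$, and $\lim_n\varrho_n(\pm1)<0.45$.*

**Proof.** The map $X_t\mapsto(-1)^tX_t$ shows that $\varrho_n$ is even. It therefore suffices to consider sequences $\theta_n\ge0$ with $n(\theta_n-1)\to c\in[-\infty,\infty]$. Note that $|\tilde\theta_n-\hat\theta_n|\le4/n$.

Let $c=\infty$. If $\hat\theta_n\ge0$, the correction does not increase the error. If $\hat\theta_n<0$, the error is already at least one. So $\varrho_n(\theta_n)\le(1+4/n)^2$.

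Let $c=-\infty$. Then $\{n/(1-\theta_n^2)\}^{1/2}(\hat\theta_n-\theta_n)$ is asymptotically standard normal (Giraitis and Phillips (2006)). Hence $n^2\mathbb E(\hat\theta_n-\theta_n)^2\to\infty$, and Minkowski's inequality gives $\varrho_n(\theta_n)\to1$.

Let $c$ be finite. Then $n(\tilde\theta_n-1)\to H^*/2$ in law. By Burkholder's inequality, each moment of $n^{-1}\sum X_{t-1}u_t$ is bounded. The variable $n^{-2}\sum X_{t-1}^2$ is a Gaussian quadratic form. Its $j$th largest eigenvalue converges to that of the covariance operator of $\sigma O$, which is positive for every $j$. So each of its negative moments is bounded for large $n$. It follows that $n^2(\hat\theta_n-\theta_n)^2$ and $n^2(\tilde\theta_n-\theta_n)^2$ are uniformly integrable. Hence $\varrho_n(\theta_n)\to R(2c,H^*)/R(2c,H)$, and Theorem 3.5 applies. □

## Appendix A: Auxiliaries

The first result consists of standard formulas for squared Bessel processes; see Pitman and Yor (1982).

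**Proposition A.1.** *Formula (4) holds, and for $\gamma>0$,*
$$
\mathbb E_0[e^{-\gamma^2A};\,Y_1\in dx]=\frac{x^{\tau-1}}{\Gamma(\tau)}L(\gamma)\,dx,\qquad L(\gamma)=\Big(\frac\gamma{\sinh\gamma}\Big)^\tau e^{-x\gamma\coth\gamma}.
$$

The next result is Theorem 7.15 in Chapter 5 of Lehmann and Casella (1998), stated for squared error.

**Proposition A.2.** *If all distributions in a model have strictly positive densities with respect to one $\sigma$-finite measure, then every admissible estimator is an almost everywhere limit of Bayes estimators for finitely supported priors.*

The last result follows from Mattner and Roos (2007), applied to blocks of summands.

**Proposition A.3.** *Let $F$ be a nondegenerate law on $\mathbb Z$ with maximal span $d$. Then $\|(\delta_0-\delta_d)*F^{*x}\|_1=O(x^{-1/2})$.*

## Appendix B: Proofs

**Proof of Proposition 2.1.** The functional limit is due to Wei and Winnicki (1989) for fixed laws, and to Sriram (1994) for sequences.

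Given $X_{t-1}=x$, the variable $u_t$ is a sum of $x+1$ independent centered variables whose squares are uniformly integrable. So $u_t^2/(1+x)$ is uniformly integrable, uniformly in $x$ and $n$. Since $\max_tX_t=O_P(n)$, the array $u_t/n$ satisfies the conditional Lindeberg condition. This gives the first part of (3). The second part follows from Theorem 2.23 of Hall and Heyde (1980). □

**Proof of Proposition 2.2.** Let $p(x,t)$ denote the density of $(Y_1,A)$ under $\mathbb Q_0$. It is obtained by inverting the Laplace transform in Proposition A.1, which is integrable on vertical lines in the variable $\gamma^2$. On any half-plane $\operatorname{Re}\gamma\ge\gamma_0>0$,
$$
|L(\gamma)|\le C|\gamma|^\tau\exp\{-(x+\tau)\operatorname{Re}\gamma+C|\gamma|e^{-2\operatorname{Re}\gamma}\}.
$$
We may therefore move the contour to the line $\operatorname{Re}\gamma=\gamma_0$. On the connecting segments, $e^{t\gamma^2}$ is small when $\operatorname{Re}\gamma\le|\operatorname{Im}\gamma|/2$, and $L$ is small otherwise. This gives
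$$
p(x,t)=\frac{x^{\tau-1}}{2\pi i\,\Gamma(\tau)}\int_{\operatorname{Re}\gamma=\gamma_0}e^{t\gamma^2}L(\gamma)\,2\gamma\,d\gamma .
$$
So $p$ is continuous, and real analytic in $t>0$.

The function $L$ is the square of the corresponding function for $(x/2,\tau/2)$. Hence $p(x,\cdot)$ is proportional to the convolution square of a density that is analytic on $(0,\infty)$, and so positive almost everywhere there. It follows that $p>0$.

Now let $t\to0$, with $s=x/t$ in a compact subset of $(0,\infty)$. Take $\gamma_0=(x+\tau)/(2t)$ and $\gamma=\gamma_0+iy/\sqrt t$. Then
$$
2\gamma\,e^{t\gamma^2}L(\gamma)=e^{-(x+\tau)^2/(4t)-y^2}\,(2\gamma)^{\tau+1}(1-e^{-2\gamma})^{-\tau}e^{-x\gamma(\coth\gamma-1)} .
$$
Here $\gamma/\gamma_0=1+O(|y|\sqrt t)$ and $x\gamma(\coth\gamma-1)=O((1+|y|)e^{-2\gamma_0})$. By dominated convergence,
$$
p(x,t)\sim\frac{x^{\tau-1}}{\Gamma(\tau)}\Big(\frac\tau t\Big)^{\tau+1}\frac{e^{-(x+\tau)^2/(4t)}}{\sqrt{4\pi t}} .
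$$
To obtain $q$, multiply by $1/\varphi_V(H)=(4\pi/t)^{1/2}e^{(x-\tau)^2/(4t)}$ and by the Jacobian $t^3/\tau$. This gives the stated limit. □

**Proof of Proposition 2.3.** Integrating the formula in Proposition A.1 against (4), with $\gamma=z/2$, gives $\Lambda=e^{-\tau\ell}$.

(i) Put $I_0=\int_0^1e^{-zt}dt$ and $I_1=\int_0^1te^{-zt}dt$. Then $I_1<I_0/2$ and $I_1\le I_0/z$. Differentiating in $a$ and $b$ gives
$$
b\ell_u+\ell_h=be^{a-\ell}(I_0-I_1),\qquad a\ell_u-\ell_h=ae^{a-\ell}I_1 .
$$
Solving these equations,
$$
z\ell_h=ue^{a-\ell}(I_0-2I_1)>0,\qquad z\ell_u=e^{a-\ell}\{b(I_0-I_1)+aI_1\}>0 .
$$
If $h\le0$, then $b\ge a$, and so $\ell_u\ge e^{a-\ell}I_0/2$. Hence $a\ell_u-\ell_h\le2a\ell_u/z$, which is the second bound in (6).

The first bound follows from $(b/z)e^a\le e^\ell\le e^a$. It implies $\ell\ge a/2-1$, since $a<2$ whenever $b<2$. Together with $a=u/b\ge u/(|h|+\sqrt u)$, this gives the third bound.

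(ii) Use $\mathbb E_hV^p=2^p\Gamma(p)^{-1}\int_0^\infty u^{p-1}\Lambda\,du$. For $h\le0$ apply (6), and for $h>0$ use $\Lambda(h,u)\le\Lambda(0,u)$.

(iii) Let $h,y\le0$. If $y$ lies between $h$ and $H$, the likelihood at $y$ is at least that at $h$. The $\mathbb Q_h$-probability of this event is therefore at most
$$
\int\sqrt{d\mathbb Q_h\,d\mathbb Q_y}=\Lambda\Big(\frac{h+y}2,\frac{(h-y)^2}{16}\Big)\le e^{\tau-\tau(r(h)-r(y))^2/24},
$$
where we used (6). Hence $\mathbb Q_h\{D\ge d\}\le2e^{\tau-\tau d^2/24}$. □

**Proof of Lemma 3.1.** Let $W_x$ be the conditional expectation in the lemma, divided by $\sqrt x$. Since $\mathbb EW_x^2\le\|b\|^2$, it suffices to treat a dense set of functions $b$. We take those with finite support.

Let $d$ be the maximal span of $F$. The signed measure $bF$ has zero mass and zero first moment. So it is the convolution of $(\delta_0-\delta_d)^{*2}$ with a finitely supported signed measure. By Proposition A.3,
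$$
\mathbb E|W_x|=\sqrt x\,\|(bF)*F^{*(x-1)}\|_1=O(x^{-1/2}).
$$
Since $b$ is bounded, $W_x$ is bounded in $L^4$. Hence $\mathbb EW_x^2\to0$. □

**Proof of Theorem 3.2.** (i) Put $Z_t=\exp(-\int_0^tk_uY_u\,du)$. Let $t=1-\delta$ with $\delta\le1/2$. On $[t-\delta,t]$ we have $k_u\ge(2\delta)^{-3}$. By the Markov property, the comparison theorem and scaling, $\int_{t-\delta}^tY_u\,du$ stochastically dominates the law of $\delta^2A$ under $\mathbb Q_{h\delta}$. So Proposition 2.3(i) gives
$$
\mathbb E_hZ_t\le\Lambda\big(h\delta,1/(8\delta)\big)\le Ce^{-c/\sqrt\delta}.
$$
It follows that $Z_1=0$. Since $Z_t\le1$, Cauchy–Schwarz also gives $\int_0^1k_t^2\,\mathbb E_h[Z_t^2Y_t]\,dt<\infty$. By (2), the estimator equals $h(1-Z_1)+\int_0^1k_tZ_t\sqrt{2Y_t}\,dB_t$, which proves the claim.

(ii) Suppose that $T$ has minimal variance at $h_1\ne h_2$. By (i) these variances are finite, and by the Rao–Blackwell theorem $T=T(Y_1,A)$ almost surely. Let $L_h(x,t)$ be the right side of (4) at $Y_1=x$ and $A=t$. It satisfies $(\partial_t+\partial_x^2)L_h=0$.

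Let $\phi$ be smooth with compact support in $(0,\infty)^2$. By Proposition 2.2, the statistic $U=(\partial_x^2\phi-\partial_t\phi)/p$ is bounded. Integration by parts shows that it has mean zero for every $h$. Minimality therefore gives $\mathbb E_{h_i}[TU]=0$ for $i=1,2$.

Since $\phi$ is arbitrary, $(\partial_t+\partial_x^2)(TL_{h_i})=0$ in the sense of distributions. Equivalently,
$$
(\partial_t+\partial_x^2+h_i\partial_x)T=0,\qquad i=1,2 .
$$
Subtracting gives $\partial_xT=0$, and then $\partial_tT=0$. So $T$ is constant, and it cannot be unbiased. □

**Proof of Lemma 3.2.** By strict convexity, an admissible $T$ is a function of $(\eta,j)=(H/V,1/V)$. This pair has a positive density on $(-\tau/2,\infty)\times(0,\infty)$. By Proposition A.2, $T$ is almost everywhere the limit of
$$
T_i=\partial_\eta\log L_i,\qquad L_i(\eta,j)=\int e^{h\eta-h^2j/2}\,\Pi_i(dh),
$$
for finitely supported measures $\Pi_i$ on $\Theta$.

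Each $T_i$ is nondecreasing in $\eta$. So for almost every $j$, the functions $T_i(\cdot,j)$ are locally bounded, uniformly in $i$. For such $j$, the probability measures $e^{-h^2j/2}\Pi_i(dh)/L_i(0,j)$ have moment generating functions that are locally bounded on $(-\tau/2,\infty)$, uniformly in $i$. Along a subsequence they converge weakly, together with these functions and their derivatives.

Take a diagonal subsequence for a sequence of such values $j_l\downarrow0$. Passing from $j_l$ to any larger $j$ multiplies the measures by a bounded, positive, continuous function and renormalizes them. So the limits are proportional to $e^{-h^2j/2}\Pi(dh)$ for a single prior $\Pi$, and $T_i\to T_\Pi$ everywhere along the subsequence. □

**Proof of Corollary 3.1.** It remains to check the risk condition. Under the flat prior on $\Theta$, the $p$th posterior moment of $|h-H_0|$ is at most $C_pV^{p/2}$. The ratio $(1+|h|)/(1+|H_0|)$ and its reciprocal are both at most $C\{1+(h-H_0)^2/(1+|H_0|)\}$. Hence
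$$
|T_\Pi-H_0|\le C\sqrt V\Big(1+\frac V{1+|H_0|}\Big)^{2\beta}.
$$
Under $\mathbb Q_h$ we have $1+|h|\le C(1+|H_0|)(1+D^2)$ and $|H_0-h|\le D(2r(h)+D)$. Parts (ii) and (iii) of Proposition 2.3 now give $R(h,T_\Pi)\le C(1+|h|)$. □

**Proof of Lemma 3.3.** By symmetry we may assume $t>0$. Substituting $x=t/2\pm u$ gives
$$
\Gamma_f(y,v,t)=\int_0^\infty d(u)\,(f_+^2p_+-f_-^2p_-)\,du ,
$$
where
$$
f_\pm=f(y+t/2\pm u),\qquad p_\pm=\varphi_v(u\pm t/2),\qquad d(u)=\nu\big([\,|u-t/2|,\,u+t/2)\big).
$$
Since $p_+<p_-$, it follows that $\Gamma_1<0$.

Next, $p_-/p_+=e^{tu/v}$, and so
$$
f_+^2p_+-f_-^2p_-\le(f_+-f_-)^2\frac{p_+p_-}{p_--p_+}\le(f_+-f_-)^2\,\frac v{tu}\,\frac{e^{-(u+t/2)^2/(4v)}}{\sqrt{2\pi v}} .
$$
Let $f$ be Lipschitz, and put $E_f(y,v)=\operatorname{ess\,sup}_xf'(y+x)^2e^{-x^2/(8v)}$. Then $(f_+-f_-)^2\le4u^2E_f\,e^{(u+t/2)^2/(8v)}$. For fixed $r$, the integral of $u$ over $\{u:|u-t/2|\le r<u+t/2\}$ equals $rt$. Therefore
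$$
\Gamma_f(y,v,t)\le B_f(y,v):=8E_f(y,v)\,v\,\kappa(4v).
$$

Put $\bar\kappa=1$ if $w$ is bounded, and $\bar\kappa=\kappa$ otherwise. The function $\sqrt v\,\kappa(v)$ is nondecreasing. So by Assumption 3.2 there is an $N$ such that
$$
\kappa(4v)\le C\bar\kappa(L)\{(v/L)^N+(L/v)^{1/2}\},\qquad v>0,\ L\ge1, \tag{15}
$$
and (12) implies $\sum_j1/\bar\kappa(2^j)=\infty$.

Let $d_L$ be the distance to the set $\{L\le|x|\le2L\}$. Since $d_L$ is $1$-Lipschitz,
$$
e^{-d_L(y)^2/(8v)}\le C\int\varphi_v(y-h)\,e^{-d_L(h)^2/(16v)}\,dh .
$$
By (5), this gives
$$
\int e^{-d_L(H)^2/(8V)}V\kappa(4V)\,d\mathbb M\le C\int\mathbb E_h\big[e^{-d_L(h)^2/(16V)}V\kappa(4V)\big]\,dh\le CL^2\bar\kappa(L). \tag{16}
$$
To check the last step, use (15) and Proposition 2.3(ii). For $L/2\le|h|\le4L$, the expectation is at most $CL\bar\kappa(L)$. For all other $h$ we have $d_L(h)\ge(|h|+L)/3$. Bounding the exponential by $C(V/d_L(h)^2)^{N+3}$ then shows that the expectation is at most $C\bar\kappa(L)(|h|+L)^{-2}$.

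Choose $i'>i$ such that $\Sigma_i=\sum_{j=i}^{i'}1/\bar\kappa(2^j)\ge i$, and put $\delta_j=1/(\Sigma_i\bar\kappa(2^j))$. Let $f_i$ be even, equal to one on $[0,2^i]$, and decreasing linearly by $\delta_j$ on $[2^j,2^{j+1}]$ for $i\le j\le i'$. It vanishes beyond $2^{i'+1}$. We have $E_{f_i}\le\sum_j\delta_j^24^{-j}e^{-d_{2^j}(y)^2/(8v)}$. So (16) yields
$$
\int B_{f_i}\,d\mathbb M\le C\sum_j\delta_j^2\,\bar\kappa(2^j)=C/\Sigma_i\to0 .\qquad\square
$$

**Proof of Lemma 3.4.** Since (12) fails, $w$ is unbounded, and the second condition in Assumption 3.2 holds. For $t\ge1$, define
$$
\kappa_1(t)=\kappa(\alpha t),\quad \frac1{\kappa_2}=\frac1{\kappa_1}+t^{-1/4},\quad I(t)=\int_t^\infty\frac{du}{u\,\kappa_2(u)},\quad \rho=\frac{\kappa_2}{\kappa_1},\quad e=\frac\alpha{\kappa_2I}.
$$
Then $I$ is finite and $\rho\le1$.

Call a positive function $f$ *tame* if $f'=O(f/t)$ and $f''=O(f/t^2)$. Sums, products and reciprocals of tame functions are tame. The bound $|\partial_v^j\varphi_v|\le Cv^{-j}\varphi_{2v}$ and Assumption 3.2 show that $\kappa_1$ is tame, and hence so are $\kappa_2$ and $\rho$. Integrating over $[t,2t]$ gives $I\ge c/\kappa_2$. So $I$ and $e$ are tame as well, and
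$$
ct^{-1/4}\le e\le C,\qquad e\rho\kappa_1=\frac\alpha I\ge c,\qquad(\log e\rho\kappa_1)'=\frac e{\alpha t}. \tag{17}
$$

The map $z\mapsto z+e(z)$ is increasing for large $z$. Let $z(k)<k$ be its inverse, defined for $k\ge k_0$, where $k_0\ge1$. Let $c_0>0$ be the infimum of $q$ on $[1,2]\times[1,\infty)$. On the event $\{1\le S\le2,\ K\ge k_0\}$, set $T=S-z(K)$ with probability $c_0\rho(K)/q(S,K)$. In all other cases set $T=H$. Then $T\ge H$, and
$$
R(h,T)-R(h,H)=c_0\int_1^2\Delta(s-h)\,ds,
$$
where
$$
\Delta(t)=\int_{k_0}^\infty\rho(k)\,\varphi_{\alpha k}(k-t)\,\{w(z(k)-t)-w(k-t)\}\,dk .
$$
It suffices to show that $\Delta(t)<0$ for large $t$.

Since $w(x)=\int1\{|x|>r\}\,\nu(dr)$, we have
$$
\Delta(t)=\int\{\Psi(-r)-\Psi(r)\}\,\nu(dr),\qquad \Psi(x)=\int_{z(k)<t+x<k}\rho(k)\,\varphi_{\alpha k}(k-t)\,dk .
$$
For $r>\sqrt t\log t$, we have $\Psi(r)\ge0$ and $\Psi(-r)\le Ce^{-(r-C)^2/(2\alpha t)}$. Because $w$ grows at most polynomially, these $r$ contribute at most $O(t^{-2})$.

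For $|x|\le\sqrt t\log t$, write $\Psi(x)=\varphi_{\alpha t}(x)\int_0^1J_u(x)\,du$, where
$$
J_u(x)=\frac{e(t+x)\,\rho(k)\,\varphi_{\alpha k}(k-t)}{\varphi_{\alpha t}(x)},\qquad k=t+x+u\,e(t+x).
$$
Here $dk/dx=1+O(1/t)$, and
$$
\frac d{dk}\log\varphi_{\alpha k}(k-t)=-\frac1{2k}-\frac{1-t^2/k^2}{2\alpha}.
$$
Expand this in powers of $(k-t)/t$ and use tameness. With $e$ and $\rho$ evaluated at $t$, we get, uniformly in $u$ and $x$,
$$
(\log J_u)'(x)=(\log e\rho)'-\frac1{2t}-\frac{ue}{\alpha t}+\frac{3x^2}{2\alpha t^2}+O(t^{-3/2}\log^3t).
$$
Since $J_u(0)=e\rho\,(1+O(1/t))$, it follows that $J_u(x)=e\rho\,(1+O(t^{-1/2}\log^3t))$. Integrating $J_u'$ over $[-r,r]$ then gives, for $r\le\sqrt t\log t$,
$$
\Psi(-r)-\Psi(r)=-2e\rho\,r\varphi_{\alpha t}(r)\Big\{(\log e\rho)'+\frac1{2t}\Big(\frac{r^2}{\alpha t}-1\Big)-\frac e{2\alpha t}+O(t^{-4/3})\Big\}.
$$

The second term in braces equals $\partial_t\log\varphi_{\alpha t}(r)$. Integrate against $\nu$, and extend the integral to all $r$ at a cost of $O(t^{-2})$. This gives
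$$
\Delta(t)\le-2e\rho\kappa_1\Big\{(\log e\rho\kappa_1)'-\frac e{2\alpha t}+O(t^{-4/3})\Big\}+O(t^{-2}).
$$
By (17), the expression in braces is at least $ct^{-5/4}$ for large $t$, and $e\rho\kappa_1\ge c$. Hence $\Delta(t)<0$ for large $t$. □

**Proof of Proposition 4.2.** Put $N_t=1+X_{t-1}$ and $B_t=\sum_{i\le t}1/N_i$. Since $\mathbb EN_t\le Ct$, Cauchy–Schwarz gives
$$
(\log n)^2\le B_n\sum_{t\le n}\frac{N_t}{t^2}=B_n\,O_P(\log n).
$$
So $B_n\to\infty$ in probability.

The conditional variance of $u_t$ is at most $CN_t$. Hence the martingale $\sum_tu_t/(N_tB_t^{3/4})$ is bounded in $L^2$, uniformly in $n$. Summation by parts and Doob's inequality give $\sum u_t/N_t=O_P(B_n^{3/4})$.

Put $d_1=\hat\theta_n-\theta_n$ and $d_2=\hat\mu_n-\mu_n-d_1$. The normal equations give
$$
nd_1=\frac{n^{-1}\sum u_t-B_n^{-1}\sum u_t/N_t}{n^{-2}\sum N_t-B_n^{-1}},\qquad d_2=\frac{\sum u_t/N_t-nd_1}{B_n}.
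$$
We also have $\sum u_t=X_n-(\theta_n-1)\sum X_{t-1}-n\mu_n$. Therefore $\hat\mu_n\to\mu$ in probability, and
$$
H_n=\frac{X_n/n-\mu}{n^{-2}\sum X_{t-1}}+o_P(1).
$$
Finally, $\sum(X_t-X_{t-1}-u_t)^2=O_P(n)$, so (3) gives $\hat\sigma_n^2\to\sigma^2$ in probability. The result now follows from Proposition 2.1. □

## References

Anne, G., Lu, Y., Yu, X. and Zhou, X. (2026). Near-unit-root theory for affine processes. arXiv:2605.27859.

Barreto-Souza, W. and Chan, N.H. (2024). Nearly unstable integer-valued ARCH process and unit root testing. *Scand. J. Statist.* **51**.

Blyth, C.R. (1951). On minimax statistical decision procedures and their admissibility. *Ann. Math. Statist.* **22** 22–42.

Brown, L.D. (1971). Admissible estimators, recurrent diffusions, and insoluble boundary value problems. *Ann. Math. Statist.* **42** 855–903.

Chan, N.H. and Wei, C.Z. (1987). Asymptotic inference for nearly nonstationary AR(1) processes. *Ann. Statist.* **15** 1050–1063.

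Crump, R.K. (2008). Optimal conditional inference in nearly-integrated autoregressive processes. Working paper.

Drost, F.C., van den Akker, R. and Werker, B.J.M. (2009). The asymptotic structure of nearly unstable non-negative integer-valued AR(1) models. *Bernoulli* **15** 297–324.

Eaton, M.L. (1992). A statistical diptych: admissible inferences—recurrence of symmetric Markov chains. *Ann. Statist.* **20** 1147–1179.

Evans, G.B.A. and Savin, N.E. (1981). Testing for unit roots: 1. *Econometrica* **49** 753–779.

Ghosh, J.K. and Sinha, B.K. (1981). A necessary and sufficient condition for second order admissibility with applications to Berkson's bioassay problem. *Ann. Statist.* **9** 1334–1338.

Giraitis, L. and Phillips, P.C.B. (2006). Uniform limit theory for stationary autoregression. *J. Time Ser. Anal.* **27** 51–60.

Greenwood, P.E. and Wefelmeyer, W. (1993). Asymptotic minimax results for stochastic process families with critical points. *Stochastic Process. Appl.* **44** 107–116.

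Gushchin, A.A. (1995). On asymptotic optimality of estimators of parameters under the LAQ condition. *Teor. Veroyatnost. i Primenen.* **40** 286–300.

Hájek, J. (1972). Local asymptotic minimax and admissibility in estimation. *Proc. Sixth Berkeley Symp. Math. Statist. Probab.* **1** 175–194.

Hall, P. and Heyde, C.C. (1980). *Martingale Limit Theory and Its Application*. New York: Academic Press.

Hansen, B.E. (2014). Asymptotic moments of autoregressive estimators with a near unit root and minimax risk. *Advances in Econometrics* **33** 3–21.

Jeganathan, P. (1995). Some aspects of asymptotic theory with applications to time series models. *Econometric Theory* **11** 818–887.

Le Cam, L. and Yang, G.L. (1988). On the preservation of local asymptotic normality under information loss. *Ann. Statist.* **16** 483–520.

Lehmann, E.L. and Casella, G. (1998). *Theory of Point Estimation*, 2nd ed. New York: Springer.

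Lu, Y. (2026). Drift inference for unit-root Galton–Watson processes with immigration. arXiv:2609.17999.

Mattner, L. and Roos, B. (2007). A shorter proof of Kanter's Bessel function concentration bound. *Probab. Theory Related Fields* **139** 191–205.

Müller, U.K. and Wang, Y. (2019). Nearly weighted risk minimal unbiased estimation. *J. Econometrics* **209** 18–34.

Overbeck, L. (1998). Estimation for continuous branching processes. *Scand. J. Statist.* **25** 111–126.

Phillips, P.C.B. (1987). Towards a unified asymptotic theory for autoregression. *Biometrika* **74** 535–547.

Pitman, J. and Yor, M. (1982). A decomposition of Bessel bridges. *Z. Wahrsch. Verw. Gebiete* **59** 425–457.

Ploberger, W. (2008). Admissible and nonadmissible tests in unit-root-like situations. *Econometric Theory* **24** 15–42.

Ploberger, W. and Phillips, P.C.B. (2012). Optimal estimation under nonstandard conditions. *J. Econometrics* **169** 258–265.

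Sacks, J. (1963). Generalized Bayes solutions in estimation problems. *Ann. Math. Statist.* **34** 751–768.

Sriram, T.N. (1994). Invalidity of bootstrap for critical branching processes with immigration. *Ann. Statist.* **22** 1013–1023.

Van der Vaart, A.W. (1998). *Asymptotic Statistics*. Cambridge: Cambridge Univ. Press.

Wei, C.Z. and Winnicki, J. (1989). Some asymptotic results for the branching process with immigration. *Stochastic Process. Appl.* **31** 261–282.

Wei, C.Z. and Winnicki, J. (1990). Estimation of the means in the branching process with immigration. *Ann. Statist.* **18** 1757–1773.
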